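\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\g}{\mathfrak{g}}

\title{A short proof of Duncan's theorem on the Chern-Simons \\ invariants of a doubled compression body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Duncan's theorem that the Chern-Simons critical values for the double of a compression body are rational, with a denominator depending only on the compact connected structure group. We also show that, in Duncan's normalization, these values are always even integers.
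\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact, connected Lie group, and let $P$ be a principal $G$-bundle over a closed, oriented 3-manifold $Y$. A flat connection $a$ on $P$ and a faithful unitary representation $\rho_0: G \to \U(W)$ determine a Chern-Simons functional
$$\CS_a : \A(P) \to \bb{R}$$
on the space of smooth connections. It vanishes at $a$, and its critical points are the flat connections. Its values at these points have been studied for many families of 3-manifolds; see \cite{KK}, \cite{Auckly}, \cite{BFM}, \cite{Weh}, among others.

This note concerns the family treated by Duncan \cite{Dun}. A \emph{compression body} is a compact, connected, oriented 3-dimensional cobordism $H$ from a (possibly empty) surface $\Sigma_-$ to a surface $\Sigma_+$, carrying a Morse function whose critical points are interior and have index 0 or 1. Turning the Morse function upside down builds $H$ from a collar of $\Sigma_+$ by adding 2- and 3-handles. Hence
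\begin{equation}\label{onto}
\Sigma_+ \text{ is connected, and } \pi_1(\Sigma_+) \to \pi_1(H) \text{ is surjective.}
\end{equation}
No other property of compression bodies will be needed. From now on
$$Y = \overline{H} \cup_{\partial H} H$$
is the double of $H$, and $P$ is the double of a principal $G$-bundle $Q \to H$.

We keep the normalization of \cite{Dun}, which is recalled in Section \ref{sec:cs}. In it, a gauge transformation $v \in \G(P)$ shifts $\CS_a$ by the integer
$$\kappa(P_v) = \left(c_1^2 - 2c_2\right)[S^1 \times Y],$$
where the $c_i$ are the Chern classes of the vector bundle associated by $\rho_0$ to the mapping torus $P_v$. These integers form a subgroup $m\bb{Z} \subseteq \bb{Z}$, where $m = m(P, \rho_0) \geq 0$. As in \cite{Weh} and \cite{Dun}, let $n_G$ be the largest number of components of the centralizer of a subgroup of $G$, and put $N_G = \mathrm{lcm}(1, \ldots, n_G)$.

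\begin{theorem}\label{main}
For each compact, connected Lie group $G$ there is a positive integer $e_G$, dividing $N_G$, with the following property. If $H$, $Y$, $P$ are as above and $a, a'$ are flat connections on $P$, then there is a gauge transformation $v \in \G(P)$ such that
\begin{equation}\label{formula}
e_G \, \CS_a(a') = \kappa(P_v) \qquad \text{for every choice of } \rho_0.
\end{equation}
In particular, all critical values of $\CS_a$ are integer multiples of $m/N_G$. The integer $m$ is always even, and it is divisible by $4$ if $\rho_0$ is the complexification of an orthogonal representation.
\end{theorem}

This contains the main theorem of \cite{Dun}, which places the critical values in $\frac{1}{N_G}\bb{Z}$ in general, in $\frac{2}{N_G}\bb{Z}$ when $\rho_0(G) \subseteq \SU(W)$, and in $\frac{4}{N_G}\bb{Z}$ when $\rho_0$ is a complexification. That theorem also says that the choice of $\rho_0$ matters only up to an overall integer multiple. Here the multiple is $m$; see Remark \ref{rem:rho}.

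Duncan's proof rests on the connectedness of the space of flat connections over $H$. This is deduced from a study of the components of the gauge group, a holonomy with values in the universal cover of $G$, and the connectedness theorem for representation spaces of surface groups \cite{AMM}, \cite{HL}. The proof also works in Sobolev completions, invokes the Yang-Mills heat flow \cite{Rade} for local path-connectedness, and passes to an auxiliary manifold made of $2n$ copies of $H$. Our proof uses none of these. Connectedness is unnecessary, because the contributions of $\overline{H}$ and $H$ cancel for any two doubled connections. The auxiliary manifold is replaced by a telescoping sum on $Y$ itself.

The ideas that remain are due to earlier authors. From \cite{Dun} we take the description of a flat connection on $Y$ as a pair of gauge equivalent connections on $H$. The cancellation just mentioned also appears there, in a closing remark on instanton energies. The idea of raising a gauge transformation to a power, until it can be undone inside a stabilizer, is Wehrheim's \cite[Lemma 2.1]{Weh}; she treated $S^1 \times \Sigma$, and noted that no power is needed when stabilizers are connected. The telescoping sum is a concrete form of the fact that gauge transformations act on the Chern-Simons line of a surface \cite{Freed}.

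Since $\CS_a$ sees only the unitary connection induced by $\rho_0$, Theorem \ref{main} can also be applied with $\U(W)$ in place of $G$. This gives a sharper statement, which we have not found in the literature.

\begin{corollary}\label{even}
For all $G$, $\rho_0$, $H$ and $P$ as above, every critical value of $\CS_a$ is an even integer.
\end{corollary}

Thus the three inclusions of Duncan's theorem hold with $N_G$ replaced by $2$, whatever the group, and the first two hold with $N_G$ replaced by $1$. The third can fail with $1$; see Remark \ref{rem:sharp}.

\section{Background}

All connections and gauge transformations are smooth. This section fixes notation and collects textbook facts.

\subsection{Gauge theory}\label{sec:gauge}

Let $Q$ be a principal $G$-bundle over a connected manifold, with connection $b$. We regard a gauge transformation either as an automorphism of $Q$ or as an equivariant map $u: Q \to G$. Likewise, a section of the adjoint bundle $Q(\g)$ is an equivariant map $\xi : Q \to \g$. Such maps are \emph{$b$-parallel} if they are constant along $b$-horizontal paths. A gauge transformation $u$ is $b$-parallel exactly when $u^*b = b$, and if $\xi$ is $b$-parallel then so is $\exp \xi$.

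Fix $q \in Q$, and let $\Gamma \subseteq G$ be the holonomy group of $b$ at $q$. Parallel transport gives the following.
\begin{itemize}
\item A $b$-parallel gauge transformation $u$ is determined by $u(q)$, and $u(q)$ commutes with $\Gamma$.
\item Each vector in $\g$ that is fixed by $\Gamma$ is the value at $q$ of a $b$-parallel section of $Q(\g)$.
\end{itemize}

\subsection{The Chern-Simons functional}\label{sec:cs}

Give $\g$ the invariant inner product $\langle \mu, \nu \rangle = -\frac{1}{2\pi^2} \mathrm{Tr}\left( (\rho_0)_*\mu \cdot (\rho_0)_*\nu \right)$. For connections $a$ and $a' = a + \eta$ on a $G$-bundle over a 3-manifold, define the 3-form
$$\cs(a, a') = \langle F_a \wedge \eta \rangle + \tfrac{1}{2} \langle d_a \eta \wedge \eta \rangle + \tfrac{1}{6} \langle [\eta \wedge \eta] \wedge \eta \rangle.$$
Clearly $\cs(a,a) = 0$. A gauge transformation $u$ acts on each of $F_a$, $\eta$ and $d_a\eta$ by $\mathrm{Ad}(u^{-1})$, so
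\begin{equation}\label{natural}
\cs(u^*a, u^*a') = \cs(a, a').
\end{equation}

On the closed manifold $Y$, set $\CS_a(a') = \int_Y \cs(a, a')$; here $a$ need not be flat. By Stokes' theorem, a smooth path of connections $a_t$ satisfies
$$\frac{d}{dt} \CS_a(a_t) = \int_Y \langle \dot{a}_t \wedge F_{a_t} \rangle.$$
So the critical points are the flat connections, and we have three further consequences.
\begin{itemize}
\item[(C1)] $\CS_a(a'') - \CS_a(a') = \CS_{a'}(a'')$.
\item[(C2)] $\CS_a$ is constant along smooth paths of flat connections.
\item[(C3)] $\CS_a(v^*a') - \CS_a(a') = \kappa(P_v)$ for all $v \in \G(P)$ and $a' \in \A(P)$.
\end{itemize}
To see (C3), take a path $a_t$ from $a'$ to $v^*a'$ that is constant near its ends. It defines a connection $A$ on the bundle $P_v = [0,1] \times P/(0, v(p)) \sim (1,p)$ over $S^1 \times Y$, with $\frac{1}{2}\langle F_A \wedge F_A \rangle = dt \wedge \langle \dot{a}_t \wedge F_{a_t} \rangle$. By Chern-Weil theory this form represents $c_1^2 - 2c_2$. Note that (C3) makes $v \mapsto \kappa(P_v)$ a homomorphism $\G(P) \to \bb{Z}$.

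\begin{lemma}\label{parity}
The integer $\kappa(P_v)$ is even. If $\rho_0$ is the complexification of an orthogonal representation, it is divisible by $4$.
\end{lemma}

\begin{proof}
Let $\theta$ generate $H^1(S^1; \bb{Z}_2)$. Any class in $H^2(S^1 \times Y; \bb{Z}_2)$ has the form $x + \theta y$ with $x, y$ pulled back from $Y$, so its square $x^2 + \theta^2 y^2$ is zero. Hence $c_1^2$ is even, and so is $\kappa(P_v)$.

In the second case, the associated vector bundle is $E \otimes \bb{C}$ for a real bundle $E$. Then $2c_1 = 0$, so $\kappa(P_v) = -2c_2[S^1 \times Y]$. The mod 2 reduction of $c_2$ is $w_4(E \oplus E) = w_2(E)^2 = 0$.
\end{proof}

\section{Chern-Simons values}

Section \ref{sec:cent} compares two flat connections on $H$ that agree near the boundary. Theorem \ref{main} and Corollary \ref{even} are then proved in Sections \ref{sec:proof} and \ref{sec:int}.

\subsection{Centralizers and flat connections on $H$}\label{sec:cent}

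For $g \in G$, let $C(g)$ be the centralizer of $g$, and let $Z(g)$ be the center of $C(g)$. Define
$$e_G = \mathrm{lcm} \left\{ \, \vert \pi_0(Z(g)) \vert \; : \; g \in G \, \right\}.$$

\begin{lemma}\label{power}
The number $e_G$ is finite and divides $N_G$. For every $g \in G$ there is a vector $\zeta \in \g$, fixed by $C(g)$, such that $g^{e_G} = \exp \zeta$.
\end{lemma}

\begin{proof}
Realize $G$ as a group of unitary matrices in which a maximal torus $T$ is diagonal. For $g \in T$, the group $C(g)$ depends only on which diagonal entries of $g$ coincide. Every element of $G$ is conjugate into $T$, so up to conjugacy there are finitely many of the compact groups $Z(g)$. Thus $e_G$ is finite. Since $Z(g)$ is the centralizer of $C(g)$ in $G$, it has at most $n_G$ components, and so $e_G$ divides $N_G$.

Finally, $g \in Z(g)$, so $g^{e_G}$ lies in the identity component of $Z(g)$. This is a torus, and we take $\zeta$ in its Lie algebra.
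\end{proof}

\begin{lemma}\label{compare}
Let $b, c$ be flat connections on $Q \to H$ that agree near $\partial H$. Then there are a gauge transformation $u$ of $Q$ and a section $\xi$ of $Q(\g)$ such that
\begin{itemize}
\item[(i)] $u^*b = c$ on $H$;
\item[(ii)] near $\partial H$, the section $\xi$ is $b$-parallel and $u^{e_G} = \exp \xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x \in \Sigma_+$. Given $y \in H$, choose a path $\gamma$ from $x$ to $y$, and define $u$ on the fiber over $y$ to be $\tau^b_\gamma \circ (\tau^c_\gamma)^{-1}$, where $\tau$ denotes parallel transport. By (\ref{onto}), every loop at $x$ is homotopic to a loop in $\Sigma_+$, where $b$ and $c$ agree. The two flat connections therefore have the same holonomy at $x$, and $u$ does not depend on $\gamma$. It is a smooth gauge transformation taking $c$-horizontal paths to $b$-horizontal paths, which gives (i).

Choose a collar of $\partial H$ on which $b = c$; there $u$ is $b$-parallel. Let $U$ be a component of the collar, pick $q \in Q\vert_U$, and apply Lemma \ref{power} to $g = u(q)$. The holonomy group of $b\vert_U$ at $q$ lies in $C(g)$, so it fixes $\zeta$. Hence $\zeta = \xi(q)$ for a $b$-parallel section $\xi$ over $U$. The gauge transformations $u^{e_G}$ and $\exp \xi$ are $b$-parallel over $U$ and agree at $q$, so they agree over $U$. Do this for each $U$, and extend $\xi$ to $H$ with a cutoff function that equals $1$ near $\partial H$.
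\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Identify $Q$, over a collar of $\partial H$, with $[0,1) \times Q\vert_{\partial H}$. Doubling gives the smooth structure on $P$, together with an open subset $(-1,1) \times Q\vert_{\partial H} \subset P$. Call a connection on $Q$ \emph{cylindrical} if, near $\partial H$, it is pulled back from $Q\vert_{\partial H}$. Two cylindrical connections $b, c$ that agree near $\partial H$ define a smooth connection $b \cup c$ on $P$, equal to $b$ over $\overline{H}$ and to $c$ over $H$. The two halves of $Y$ have opposite orientations, so
\begin{equation}\label{split}
\CS_{b \cup c}(b' \cup c') = \int_H \cs(c, c') - \int_H \cs(b, b').
\end{equation}
Fix a cylindrical connection $b_0$, and write $\CS_0 = \CS_{b_0 \cup b_0}$. By (\ref{split}),
\begin{equation}\label{diagonal}
\CS_0(b \cup b) = 0 \qquad \text{for every cylindrical } b.
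\end{equation}

\medskip
\noindent \emph{Claim: For each flat connection $a$ on $P$ there is some $v \in \G(P)$, independent of $\rho_0$, with $e_G \, \CS_0(a) = \kappa(P_v)$.}
\medskip

We may assume that $a = b \cup c$. Indeed, let $\chi: (-1,1) \to (-1,1)$ be smooth, with $\chi(s) = 0$ near $0$ and $\chi(s) = s$ for $\vert s \vert \geq 1/2$. The maps $(s, q) \mapsto ((1-t)s + t\chi(s), q)$ extend by the identity to equivariant maps $f_t: P \to P$. Then $f_t^*a$ is a path of flat connections from $a$ to one of the form $b \cup c$, and (C2) applies.

Take $u$ and $\xi$ from Lemma \ref{compare}. Since $u$ preserves $b$ near $\partial H$, we can form the flat connections
$$a_k = b \cup (u^k)^*b, \qquad k \geq 0.$$
We have $a_0 = b \cup b$ and $a_1 = a$. By (C1), (\ref{split}) and (\ref{natural}),
$$\CS_0(a_{k+1}) - \CS_0(a_k) = \int_H \cs\left((u^k)^*b, (u^k)^*c\right) = \int_H \cs(b,c).$$
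The right-hand side does not depend on $k$, and $\CS_0(a_0) = 0$ by (\ref{diagonal}). Therefore
\begin{equation}\label{telescope}
\CS_0(a_k) = k \, \CS_0(a).
\end{equation}

Now put $w_t = u^{e_G} \exp(-t\xi)$ for $t \in [0,1]$. These gauge transformations of $Q$ preserve $b$ on a fixed neighborhood of $\partial H$, so $b \cup w_t^*b$ is a smooth path of flat connections on $P$. It starts at $a_{e_G}$. Since $w_1$ is the identity near $\partial H$, it extends by the identity over $\overline{H}$ to some $v \in \G(P)$, and the path ends at $v^*(b \cup b)$. Using (\ref{telescope}), then (C2), and then (C3) with (\ref{diagonal}), we get
$$e_G \, \CS_0(a) = \CS_0(a_{e_G}) = \CS_0\left(v^*(b \cup b)\right) = \kappa(P_v).$$
The construction of $v$ did not involve $\rho_0$, so the claim is proved.

\medskip

Given flat connections $a$ and $a'$, let $v_1$ and $v_2$ be the corresponding gauge transformations from the claim. By (C1),
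$$e_G \, \CS_a(a') = \kappa(P_{v_2}) - \kappa(P_{v_1}) = \kappa(P_{v_2 v_1^{-1}}),$$
which is (\ref{formula}). As $e_G$ divides $N_G$, the critical values lie in $\frac{m}{N_G}\bb{Z}$. The assertions about $m$ are Lemma \ref{parity}. \qed

\begin{remark}\label{rem:rho}
When $G$ is simple, the invariant inner product on $\g$ is unique up to scale, so changing $\rho_0$ rescales $\CS_a$. For other groups the functionals need not be proportional, even on flat connections. For example, let $G = \SU(2) \times \SU(2)$, let $V_1, V_2$ be the standard representations of the factors, and let $P$ and $a$ be trivial. If $v: Y \to G$ has bidegree $(d_1, d_2)$, then $\CS_a(v^*a)$ equals $\pm 2(d_1 + d_2)$ for $V_1 \oplus V_2$, and $\pm 2(d_1 + 2d_2)$ for $V_1 \oplus V_2 \oplus V_2$. The overall integer multiple in \cite{Dun} is therefore to be understood as a multiple of the lattice $\frac{1}{N_G}\bb{Z}$ containing the critical values, as in Theorem \ref{main}.
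\end{remark}

\begin{remark}
Duncan also removes the denominator under an extra hypothesis. In the form used in his proof, it says that for each component $S$ of $\Sigma_-$, the identity component of $\G(Q\vert_S)$ acts freely on the flat connections. This refinement follows from the argument above as well. The gauge transformation $u$ of Lemma \ref{compare} is the identity over $\Sigma_+$, so by (\ref{onto}) it lifts to a section of the covering $Q \times_G \widetilde{G} \to Q \times_G G$, where $\widetilde{G}$ is the universal cover. Since $\widetilde{G}$ is 2-connected, $u\vert_S$ is homotopic to the identity, and by the hypothesis it equals the identity. Being parallel, $u$ is then the identity near $\partial H$. So the proof goes through with $\xi = 0$ and with $1$ in place of $e_G$.
\end{remark}

\subsection{Integrality}\label{sec:int}

\begin{proof}[Proof of Corollary \ref{even}]
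The $\U(W)$-bundle $P \times_G \U(W)$ is the double of $Q \times_G \U(W)$. Flat connections $a, a'$ on $P$ induce flat connections on it. If we use the standard representation of $\U(W)$, then the form $\cs(a,a')$ is unchanged, by the definition of the inner product. So we may assume $G = \U(W)$.

In this case $C(g)$ is the product of the unitary groups of the eigenspaces of $g$, and its center $Z(g)$ is a torus. Hence $e_G = 1$, and $\CS_a(a') = \kappa(P_v)$ is even by Theorem \ref{main}.
\end{proof}

\begin{remark}\label{rem:sharp}
Corollary \ref{even} is sharp, even for complexified representations. Let $H = [0,1] \times T^2$, so that $Y = T^3$. Take $G = G_2$, with $P$ and $a$ trivial, and let $\rho_0$ be the complexification of the 7-dimensional representation. Borel, Friedman and Morgan \cite[Theorem 1.8.1]{BFM} show that there is a flat $G_2$-connection on $T^3$ with Chern-Simons invariant $1/2$ modulo $\bb{Z}$, in the normalization where gauge transformations shift the functional by exactly the integers. Since $\rho_0$ has Dynkin index $2$, our functional is $\pm 4$ times theirs. So $m = 4$, while $\CS_a$ has a critical value in $2 + 4\bb{Z}$. In particular, the factor $e_G$ cannot be dropped from (\ref{formula}).
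\end{remark}

\end{document}
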